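# Prime and primitive ideals of q-commutative power series rings with arbitrary parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Letzter and Wang stratified the prime spectrum of $R=k_q[[x_1,\dots,x_n]]$. For generic $q$ they showed that all primes are completely prime and that $R$ is a unique factorization domain. We treat arbitrary $q$ over an arbitrary field. We determine the strata and all inclusions between primes, prove that $R$ is always a unique factorization ring, and find the exact maximum of the Goldie ranks of its prime factors. We prove that all cliques are classically localizable, and we classify the primitive ideals of the associated Laurent series ring. This answers the three questions left open by Letzter and Wang.

## 1. Introduction

Let $k$ be a field, let $n\ge1$, and let $q=(q_{ij})$ be a multiplicatively antisymmetric $n\times n$ matrix over $k$. Let $R=k_q[[x_1,\dots,x_n]]$, where $x_ix_j=q_{ij}x_jx_i$. Put
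$$J=\langle x_1,\dots,x_n\rangle,\qquad \theta=x_1\cdots x_n,\qquad L=R[\theta^{-1}],\qquad Z=Z(L).$$
We have $x^sx^t=\sigma(s,t)x^tx^s$, where $\sigma(s,t)=\prod_{i,j}q_{ij}^{s_it_j}$. Define
$$S=\{s\in\mathbb Z^n:\sigma(s,\cdot)=1\},\qquad S_+=S\cap\mathbb N^n,\qquad T=\text{the torsion subgroup of }\mathbb Z^n/S.$$
A subgroup is *isotropic* if $\sigma$ is trivial on it. Let $d$ be the largest order of an isotropic subgroup of $T$. Cyclic subgroups are isotropic, so $d=1$ exactly when $T=0$.

For $w\subseteq\{1,\dots,n\}$, the ring $R_w=R/\langle x_i:i\in w\rangle$ is again a $q$-commutative power series ring. Write $L_w,Z_w,d_w$ for its associated data. Let $\operatorname{Spec}_wR$ be the set of primes $P$ with $\{i:x_i\in P\}=w$.

A noetherian prime ring is a *unique factorization ring* (UFR) if every nonzero prime contains a nonzero prime generated by a normal element [CJ]. A UFR is a *UFD* if it is a domain and its height-one primes are completely prime.

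### Previously known results

Letzter and Wang [LW] proved that $\operatorname{Spec}_wR\cong\operatorname{Spec}Z_w$, that $Z_w$ is a noetherian domain, and that $R$ is normally separated and catenary. When $\langle q_{ij}\rangle$ is free of rank $n(n-1)/2$, they proved that all primes are completely prime and that $R$ is a UFD. When $k$ is uncountable, they proved that cliques are classically localizable. They left three questions open.

1. Are the Goldie ranks of the prime factors of $R$ bounded? [LW, 1.8]
2. Is every primitive ideal of $L$ maximal? [LW, 3.6]
3. Are cliques classically localizable over every field? [LW, after 4.7]

Letzter, Wang and Wang [LWW] treated the case where $k$ is algebraically closed and all $q_{ij}$ are roots of unity. They showed that $L$ is then Azumaya, which settles Questions 1 and 2 in that case. If in addition $S$ has a basis of positive multiples of the standard basis vectors, they computed the centres and proved that $R$ is a UFR. They left the description of the centres open otherwise. The paper [LW2] computes Goldie ranks for ideals of a skew power series ring that are induced from the coefficient ring. I know of no stronger results on these problems.

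### New results

The field $k$ and the matrix $q$ are arbitrary, except in Theorem E(2). Statements about $L$ and $Z$ also apply to each $L_w$ and $Z_w$.

**Theorem A (strata and factorization).**

1. We have $Z(R)\cong k[[S_+]]$ and $Z\cong k[[S_+]][\pi^{-1}][t_1^{\pm1},\dots,t_m^{\pm1}]$, where $\pi$ is a monomial and $m=\operatorname{rank}S-\operatorname{rank}\mathbb ZS_+$.
2. $Z$ is a regular UFD. Its dimension is $\operatorname{rank}S$ if $S_+=0$, and $\operatorname{rank}S-1$ otherwise. In particular, $L$ is simple if and only if $S=\mathbb Z\varepsilon$ for some $\varepsilon\in\mathbb N^n$, possibly zero.
3. $R$ is a UFR.
4. $R$ is a UFD if and only if $T=0$ or $L$ is simple.

**Theorem B (Goldie ranks).** For every $P\in\operatorname{Spec}_wR$, the Goldie rank of $R/P$ divides $d_w$. If $L_w$ is not simple, the value $d_w$ is attained. Hence
$$\max_{P\in\operatorname{Spec}R}\operatorname{rank}(R/P)=\max\bigl(\{1\}\cup\{d_w:L_w\text{ is not simple}\}\bigr).$$
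In particular, all primes of $R$ are completely prime if $\langle q_{ij}\rangle$ is torsion-free.

**Theorem C (primitive ideals).**

1. Suppose $Z(R)\ne k$, and let $\pi\in R$ be a nonconstant central monomial. The endomorphism ring of every simple $L$-module is finite-dimensional over $k((\pi))$, and every primitive ideal of $L$ is maximal.
2. Suppose $Z(R)=k$. Then every prime ideal of $L$ is primitive.

Thus Question 2 has a negative answer exactly when $S_+=0\ne S$. For instance, take $n=3$, $q_{12}=1$, and $q_{13}=q_{23}$ not a root of unity. Then $S=\mathbb Z(1,-1,0)$, and $L$ is primitive but not simple.

**Theorem D (localization).** Every clique in $\operatorname{Spec}R$ is classically localizable.

For $w\subseteq w'$, let $R_{w,w'}=R_w[x_i^{-1}:i\notin w']\subseteq L_w$. Setting $x_i=0$ for $i\in w'$ gives a surjection $\rho:R_{w,w'}\to L_{w'}$. It maps $Z_w\cap R_{w,w'}$ into $Z_{w'}$.

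**Theorem E (topology).**

1. Let $P\in\operatorname{Spec}_wR$ and $P'\in\operatorname{Spec}_{w'}R$ correspond to $Q\subset Z_w$ and $Q'\subset Z_{w'}$. Then $P\subseteq P'$ if and only if $w\subseteq w'$ and $\rho(Q\cap R_{w,w'})\subseteq Q'$.
2. If $k$ is algebraically closed and $\langle q_{ij}\rangle$ has no element of order two, then $\operatorname{Spec}R$ is a topological quotient of the commutative spectrum $\operatorname{Spec}k[[y_1,\dots,y_n]]$.

Since $R$ is noetherian, part (1) determines the whole Zariski topology.

## 2. Preliminaries

We use the following known facts.

**(F1)** [LW, 2.3–2.6], [LO]. The ring $R$ is a complete local noetherian domain with $\operatorname{gr}_JR=k_q[x_1,\dots,x_n]$, and its Rees ring is noetherian. Thus finitely generated modules are complete and separated, and their submodules are closed. For finitely generated right modules $E'\subseteq E$, there is an $a$ with $E'\cap EJ^{m+a}\subseteq E'J^m$ for all $m$ (Artin–Rees).

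**(F2)** [LW, 3.7, 3.11, 3.14, 4.1]. The ring $Z$ consists of the series supported in $S$. Extension and contraction are inverse bijections between the ideals of $Z$ and those of $L$, and they preserve primeness. The map $Q\mapsto LQ\cap R$ is a homeomorphism $\operatorname{Spec}Z\to\operatorname{Spec}_\emptyset R$.

**(F3)** [LW, 4.5]. The ring $R$ satisfies the strong second layer condition. Any two linked primes are conjugate by a Laurent monomial.

Put $C=k[[y_1,\dots,y_n]]$ and $\Lambda=C[(y_1\cdots y_n)^{-1}]$. For a series $f$ and a set $U\subseteq\mathbb Z^n$, let $f_U$ be the part of $f$ supported in $U$. For a subgroup $G\le\mathbb Z^n$, let $L(G)$ and $\Lambda(G)$ be the subrings of series supported in $G$.

The map $f\mapsto f_G$ is an $L(G)$-bimodule projection. Therefore
$$IL\cap L(G)=I\quad\text{for every right ideal }I\text{ of }L(G).\tag{2.1}$$
The same holds on the left, so $L(G)$ is noetherian. It also holds for $\Lambda(G)\subseteq\Lambda$, so every prime of $\Lambda(G)$ is the contraction of a prime of $\Lambda$.

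Suppose $G$ is isotropic, with basis $(b_i)$. Put $\xi^{\sum a_ib_i}=\prod(x^{b_i})^{a_i}$. Choose coset representatives $t$ for $G$, including $0$, and put $\xi^{t+g}=x^t\xi^g$. Then $\xi^s\in k^\times x^s$, and $\xi^s\xi^g=\xi^{s+g}$ for all $s\in\mathbb Z^n$ and $g\in G$. The linear bijection
$$\iota:L\to\Lambda,\qquad \sum a_s\xi^s\mapsto\sum a_sy^s,$$
satisfies $\iota(fz)=\iota(f)\iota(z)$ for $z\in L(G)$. In particular, $L(G)\cong\Lambda(G)$. We call this construction *normalizing along $G$*.

For $0\ne f\in L$, let $o_i(f)$ be the least exponent of $x_i$ in $f$. Since $R/x_iR$ is a domain, $o_i(fg)=o_i(f)+o_i(g)$. It follows that every unit of $L$ is a monomial times a unit of $R$.

Call a vector *mixed* if it has both a positive and a negative entry. By the description of units, $1-\lambda x^s$ is a nonunit if $s$ is mixed and $\lambda\in k^\times$.

## 3. The centre and unique factorization

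**Proof of Theorem A(1).** Normalize along $S$. Then $A:=Z(R)=Z\cap R\cong k[[S_+]]$.

Choose $\varepsilon\in S_+$ whose set $F$ of nonzero coordinates is as large as possible, and put $\pi=\xi^\varepsilon$. Let $S_0=S\cap\mathbb Z^F$. Then $S_0=S_+-\mathbb N\varepsilon=\mathbb ZS_+$. The group $S/S_0$ is torsion-free, so $S=S_0\oplus S_1$ with $S_1\cong\mathbb Z^m$.

The support of any $z\in Z$ is bounded below. By Dickson's lemma, it has finitely many minimal elements $s_j$ in the product order. Hence $z=\sum_ja_j\xi^{s_j}$ with $a_j\in A$. Consequently
$$Z=\bigoplus_{s\in S_1}A[\pi^{-1}]\,\xi^s.\qquad\square$$

**Proof of Theorem A(2).** If $S_+=0$, then $Z=k[S]$ is a regular UFD of dimension $\operatorname{rank}S$. Assume $S_+\neq0$.

By Gordan's lemma, $k[S_+]$ is a finitely generated algebra. Its completion at the ideal generated by the nonconstant monomials is $A$. By excellence, $k[S_+]\to A$ is flat with regular fibres [M, §32]. The same is true of the localized map $k[S_0]\to A[\pi^{-1}]$. Since $k[S_0]$ is regular, so are $A[\pi^{-1}]$ and $Z$.

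Inverting a nonzero nonunit of a complete local noetherian domain lowers its dimension by one. Thus $\dim Z=(\operatorname{rank}S_0-1)+m$.

For factoriality, identify $Z$ with $\Lambda(S)$, and take nonzero $a,b\in Z$. Since $C$ is a UFD, the ideal $I=C\cap a\Lambda\cap b\Lambda$ is principal, say $I=fC$. For each $\gamma\in\mathbb Z^n/S$ and $g\in\Lambda$ we have $(ag)_\gamma=ag_\gamma$, and likewise for $b$. Hence every $f_\gamma$ lies in $I$.

Choose $\gamma$ so that $f_\gamma$ contains a term of $f$ of least total degree. Then $f_\gamma/f\in C$ has order zero, so it is a unit. Writing $f_\gamma=y^sc$ with $c\in Z$, we get $a\Lambda\cap b\Lambda=c\Lambda$. Contracting gives $aZ\cap bZ=cZ$. A noetherian domain in which any two principal ideals intersect in a principal ideal is a UFD.

Finally, by (F2), $L$ is simple exactly when $\dim Z=0$. This gives the stated criterion. $\square$

**Proof of Theorem A(3).** This step is Nagata's argument, used in the same way in [LWW].

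Let $P$ be a nonzero prime. If $x_i\in P$, then $P$ contains the prime $x_iR$. Otherwise $P=LQ\cap R$ with $Q\ne0$, and $Q$ contains a prime element $z$ of $Z$. Choose $s$ such that $p=x^sz$ has $o_i(p)=0$ for all $i$. Then $p$ is a normal element of $R$, and additivity of the $o_i$ gives
$$pR=pL\cap R=zL\cap R.$$
By (F2), this is a nonzero prime contained in $P$. $\square$

We record one consequence of A(2):
$$\text{if $L$ is not simple, then $S$ contains a mixed vector.}\tag{3.1}$$
This is immediate if $\operatorname{rank}S=1$. If $\operatorname{rank}S\ge2$, two coordinate functions are linearly independent on $S\otimes\mathbb Q$, so they take opposite signs on some element of $S$.

## 4. Goldie ranks

It suffices to prove Theorem B for $w=\emptyset$. If $P=LQ\cap R$, then $R/P$ and $L/LQ$ have the same Goldie quotient ring.

Choose an isotropic subgroup $G\supseteq S$ with $[G:S]=d$, and normalize along $G$. Put $G^\perp=\{t:\sigma(G,t)=1\}$. The pairing
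$$G/S\times\mathbb Z^n/G^\perp\longrightarrow k^\times$$
is nondegenerate on both sides. Therefore $[\mathbb Z^n:G^\perp]=d$, and $G/S$ has $d$ distinct $k$-valued characters.

The group $G^\perp/G$ is torsion-free. Indeed, if $t\in G^\perp$ has finite order modulo $G$, then $(G+\mathbb Zt)/S$ is an isotropic subgroup of $T$. Maximality of $d$ forces $t\in G$.

Let $B=L(G^\perp)$. Then $L(G)$ is central in $B$, and $L$ is a free right $B$-module of rank $d$.

**Lemma 4.1.** For every prime $Q$ of $Z$, there is a completely prime ideal $P'$ of $B$ with $P'\cap Z=Q$.

*Proof.* Choose a prime $\mathfrak p$ of $\Lambda$ lying over $\iota(Q)$. The noetherian local domain $C/(C\cap\mathfrak p)$ is not a field, so it is dominated by a discrete valuation ring of its fraction field. This gives a valuation $v:\Lambda\to\mathbb Z\cup\{\infty\}$ with
$$v^{-1}(\infty)=\mathfrak p,\qquad v(C)\ge0,\qquad v(y_i)\ge1.$$

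On $y^{-s}(y_1,\dots,y_n)^mC$ we have $v\ge m-v(y^s)$. Hence, in any convergent sum in $y^{-s}C$, the values of the terms and of the tails tend to infinity. The value of the sum is therefore at least the minimum value of its terms, with equality if that minimum is attained only once.

For $f\in B$, define
$$\nu(f)=\min_{\gamma\in G^\perp/G}v(\iota f_\gamma).$$
If this minimum is finite, it is attained at only finitely many $\gamma$. Clearly $\nu(f+g)\ge\min(\nu(f),\nu(g))$.

Since $L(G)$ is central in $B$, there are scalars $c_{\gamma,\delta}\in k^\times$ such that
$$\iota\bigl((fg)_\eta\bigr)=\sum_{\gamma+\delta=\eta}c_{\gamma,\delta}\,\iota(f_\gamma)\,\iota(g_\delta).$$
This sum converges in some $y^{-s}C$, so $\nu(fg)\ge\nu(f)+\nu(g)$.

Suppose $\nu(f)$ and $\nu(g)$ are finite. Give the free abelian group $G^\perp/G$ a translation-invariant total order. Let $\gamma_0$ and $\delta_0$ be the largest cosets attaining $\nu(f)$ and $\nu(g)$. In the sum for $\eta=\gamma_0+\delta_0$, only the term indexed by $(\gamma_0,\delta_0)$ has value $\nu(f)+\nu(g)$. Hence $\nu(fg)=\nu(f)+\nu(g)$.

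It follows that $P'=\nu^{-1}(\infty)$ is a completely prime ideal. Since $\nu=v\circ\iota$ on $Z$, we have $P'\cap Z=Q$. $\square$

**Proof of Theorem B.**

*Divisibility.* We use the bimodule argument familiar from the Joseph–Small additivity principle. Let $D$ be the quotient division ring of the noetherian domain $B/P'$. Then $V=L\otimes_BD$ is an $(L,D)$-bimodule of dimension $d$ over $D$. The ideal $Q$ kills $V$, and the elements of $Z\setminus Q$ act bijectively.

Let $V_0$ be the set of elements of $V$ killed by some regular element of $L/LQ$. By the Ore condition, $V_0$ is a sub-bimodule. It has a finite $D$-basis, so a single regular element kills it. Its annihilator in $L$ therefore strictly contains $LQ$, and by (F2) meets $Z\setminus Q$. Hence $V_0=0$.

Regular elements of $L/LQ$ thus act injectively on $V$, and so bijectively. The action extends to the Goldie quotient ring $M_r(\Delta)$, where $\Delta$ is a division ring. Its matrix units split $V$ into $r$ isomorphic $D$-subspaces. Therefore $r\mid d$.

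*Sharpness.* Assume $L$ is not simple. We first find a maximal ideal $Q$ of $Z$ and a homomorphism $\chi:G\to(Z/Q)^\times$ such that $\chi(s)=\xi^s+Q$ for $s\in S$.

If $S_+=0$, take the augmentation ideal of $Z=k[S]$, and take $\chi=1$.

Otherwise, use (3.1) to choose a mixed vector $s$ that is primitive in the lattice $S$. Some coordinate $s_j$ is nonzero in $k$. Indeed, if $\operatorname{char}k=p$ and $s=ps'$, then $\sigma(s',\cdot)^p=1$, which would give $s'\in S$.

Since $s$ is mixed, there are positive integers $\omega_i$ with $\sum\omega_is_i=0$. Define $\alpha:\Lambda\to k((u))$ by the substitution
$$y_i\mapsto u^{\omega_i}\quad(i\ne j),\qquad y_j\mapsto u^{\omega_j}(1+u).$$
The ring $\alpha\iota(Z)$ contains the uniformizer $u'=(1+u)^{s_j}-1$. It also contains $k((\varpi))$, where $\varpi=\alpha(y^\varepsilon)$ and $0\ne\varepsilon\in S_+$. Since $k((u))=k((\varpi))[u']$, we get $\alpha\iota(Z)=k((u))$. Take $Q=\ker(\alpha\iota|_Z)$ and $\chi(g)=\alpha(y^g)$.

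In both cases, $g\mapsto\xi^g\chi(g)^{-1}$ defines a homomorphism $G/S\to(L/LQ)^\times$. Its values are eigenvectors for conjugation by monomials, with distinct characters, so they are linearly independent over $k$. Thus $k[G/S]\cong k^d$ embeds in $L/LQ$. This gives $d$ nonzero orthogonal idempotents, so the Goldie rank is $d$.

If $L$ is simple, the only prime in the stratum is $0$, which has rank one. This proves the formula for the maximum.

Finally, $\mathbb Z^n/S$ embeds in $\operatorname{Hom}(\mathbb Z^n,\langle q_{ij}\rangle)$, and likewise for each $w$. So every $d_w=1$ when $\langle q_{ij}\rangle$ is torsion-free. $\square$

**Proof of Theorem A(4).** A height-one prime either equals some $x_iR$ or lies in $\operatorname{Spec}_\emptyset R$. If $T=0$ or $L$ is simple, all such primes are completely prime, by Theorem B.

Conversely, suppose $T\ne0$ and $L$ is not simple. Lift a nonzero element of $T$ to $\mathbb Z^n$ and add a large multiple of a mixed vector of $S$. This gives a mixed vector $s$ of finite order $\ell>1$ modulo $S$.

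Put $a=x^s$. Then $1-a^\ell$ is a nonzero nonunit of $Z$. Let $z$ be a prime factor of it, so that $zL\cap R$ is a height-one prime of $R$.

The character $\sigma(\cdot,s)$ has order $\ell$, so $k$ contains a primitive $\ell$th root of unity, and $1-a^\ell=\prod_{\zeta^\ell=1}(1-\zeta a)$. If $L/zL$ were a domain, $a$ would be a scalar in it. This is impossible, because $a$ is a unit and $x^tax^{-t}=\zeta a$ for some $t$ and some $\zeta\ne1$. Hence $zL\cap R$ is not completely prime. $\square$

## 5. Primitive ideals

We use right modules. The left-hand statements follow by passing to the opposite ring, which has the same form.

### Proof of Theorem C(1)

Ardakov and Wadsley [AW, §8] used lattices stable under an endomorphism to prove Quillen's lemma for almost commutative affinoid algebras. We borrow that idea, and use multiplicities to construct a discrete valuation.

Let $N$ be a simple right $L$-module. Let $K$ be a maximal subfield of the division ring $\operatorname{End}_L(N)$, acting on the left. It contains the image of $Z$, and hence contains $k((\pi))$. We will show that $[K:k((\pi))]<\infty$.

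A *lattice* is a nonzero finitely generated $R$-submodule $M\subseteq N$. Each $M\theta^c$, for $c\in\mathbb Z$, is again a lattice, and simplicity gives $N=\bigcup_cM\theta^{-c}$. Hence any two lattices satisfy
$$M\theta^c\subseteq M'\subseteq M\theta^{-c}\qquad(c\gg0).\tag{5.1}$$
In particular, lattices are indecomposable. Put
$$\mathcal O=\{\phi\in K:\phi M\subseteq M\text{ for some lattice }M\}.$$
By (5.1), $k[\phi]M$ is a lattice for every $\phi\in\mathcal O$ and every lattice $M$. Since $K$ is commutative, any finitely many elements of $\mathcal O$ stabilize a common lattice. Thus $\mathcal O$ is a ring, and it contains $k[[\pi]]$.

**Step 1. The ring $\mathcal O$ is local. A nonunit stabilizing a lattice $M$ acts nilpotently on $M/MJ$.**

Suppose $\phi M\subseteq M$. Each finite-dimensional module $M/MJ^m$ has a Fitting decomposition into a part where $\phi$ is bijective and a part where it is nilpotent. The transition maps are surjective on both parts. We obtain a decomposition of $M=\varprojlim M/MJ^m$.

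Since $M$ is indecomposable, $\phi$ is either bijective or nilpotent on $M/MJ$. By Nakayama's lemma, $\phi M=M$ in the first case and $(1-\phi)M=M$ in the second. Accordingly $\phi$ or $1-\phi$ is a unit of $\mathcal O$. This proves Step 1.

Write $\mathfrak m$ for the maximal ideal of $\mathcal O$.

**Step 2. The ring $\mathcal O$ is a valuation ring of $K$.**

Let $\phi\in K^\times$, fix a lattice $M$, and put $W=k[\phi]M$. This is a finitely generated module over the noetherian ring $R[t]$, with the central variable $t$ acting as $\phi$. The $k[t]$-torsion submodule of $W/W\theta$ is therefore killed by some nonzero $h\in k[t]$.

Choose an irreducible polynomial $p\nmid h$ with $p(\phi)\ne0$, and let $r=\deg p$. Then $p$ acts injectively on $W/W\theta$.

We claim that $p(\phi)^{-1}W\subseteq W$. Let $b\in N$ satisfy $p(\phi)b\in W$, and let $c\ge0$ be least with $b\theta^c\in W$. If $c>0$, then $p(\phi)b\theta^c\in W\theta$, so $b\theta^c\in W\theta$. This contradicts minimality and proves the claim.

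Put $\psi_i=\phi^i/p(\phi)$ for $0\le i\le r$, and put $M_j=\sum_{l=0}^j\phi^lM$. By the claim, we can choose $j$ with $\psi_iM\subseteq M_j$ for all $i$. For $l\le j$, division of $t^{i+l}$ by $p$ expresses $\psi_i\phi^l$ as a $k$-linear combination of
$$1,\phi,\dots,\phi^j,\ \psi_0,\dots,\psi_{r-1}.$$
Thus $\psi_iM_j\subseteq M_j$, and every $\psi_i$ lies in $\mathcal O$.

A $k$-linear combination of the $\psi_i$ equals $1$, so some $\psi_i$ is a unit of the local ring $\mathcal O$. If $i<r$, then $\phi=\psi_{i+1}/\psi_i\in\mathcal O$. If $i=r$, then $\phi^{-1}=\psi_{r-1}/\psi_r\in\mathcal O$.

**Step 3. The valuation is discrete.**

For a finitely generated $R$-module $E$, put $H_E(m)=\dim_kE/EJ^m$. This function is eventually a polynomial, because $\operatorname{gr}E$ has a finite graded free resolution over $k_q[x_1,\dots,x_n]$. If its degree is at most $j$, let $e_j(E)\in\mathbb N$ be its eventual $j$th difference.

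For an exact sequence $0\to E'\to E\to E''\to0$, Artin–Rees gives
$$H_{E'}(m-a)\le H_E(m)-H_{E''}(m)\le H_{E'}(m).$$
So the degree for $E$ is the larger of the degrees for $E'$ and $E''$, and $e_j$ is additive.

Since $M\theta^cJ^m=MJ^m\theta^c$, the lattices $M$ and $M\theta^c$ have the same Hilbert function. By (5.1), all lattices have the same degree $\delta$ and the same multiplicity $e_\delta>0$. Also $\delta\ge1$: each $MJ^m$ is nonzero, so $H_M$ is strictly increasing by Nakayama's lemma.

For lattices $M'\subseteq M$, the quotient therefore has degree at most $\delta-1$. Define $[M:M']=e_{\delta-1}(M/M')$. For arbitrary lattices, put
$$[M:M']=[M:M'']-[M':M''],$$
where $M''$ is any common sublattice. This index is well defined, satisfies $[M_1:M_3]=[M_1:M_2]+[M_2:M_3]$, and is invariant under $K^\times$. Hence
$$\mu(\phi)=[M:\phi M]$$
is independent of $M$ and defines a homomorphism $K^\times\to\mathbb Z$. It vanishes on $\mathcal O^\times$.

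Suppose $\psi\ne0$ and $\psi M\subseteq MJ$. The image of $\psi M$ in $M/MJ^m$ is a quotient of $M/MJ^{m-1}$. Therefore
$$H_{M/\psi M}(m)\ge H_M(m)-H_M(m-1),$$
which gives
$$\mu(\psi)\ge e_\delta(M)>0.\tag{5.2}$$
This applies to $\pi$ and, by Step 1, to a power of each nonzero element of $\mathfrak m$. With Step 2, we obtain $\mathcal O=\{0\}\cup\{\phi:\mu(\phi)\ge0\}$. Thus $\mathcal O$ is a discrete valuation ring and $\pi\in\mathfrak m$. Let $\varpi$ be a uniformizer.

**Step 4. We have $[\mathcal O/\mathfrak m:k]\le\mu(\varpi)$.**

Suppose $\phi$ stabilizes $M$, and let $g$ be its characteristic polynomial on $M/MJ$. Then $g(\phi)\in\mathfrak m$ by (5.2). So $\mathcal O/\mathfrak m$ is algebraic over $k$.

Let $B'\subseteq\mathcal O$ be a finitely generated $k$-subalgebra. Then $k'=B'/(B'\cap\mathfrak m)$ is a finite field extension of $k$. Let $\beta_1,\dots,\beta_s$ generate the ideal $B'\cap\mathfrak m$. Choose a lattice $M$ stable under $B'$, under $\varpi$, and under every $\beta_i/\varpi$.

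Then $k'$ acts on $M/\varpi M$ by $R$-endomorphisms. Hence $[k':k]$ divides every value of $H_{M/\varpi M}$. It therefore divides the $(\delta-1)$st difference, which is $\mu(\varpi)>0$. Since $B'$ was arbitrary, Step 4 follows.

**Conclusion.** Steps 3 and 4 give $\dim_k\mathcal O/\pi\mathcal O\le\mu(\pi)$ and $\bigcap_j\pi^j\mathcal O=0$. Since $k[[\pi]]$ is complete, $\mathcal O$ is a finitely generated $k[[\pi]]$-module [M, Theorem 8.4]. Thus $K=\mathcal O[\pi^{-1}]$ is finite over $k((\pi))$.

A division ring with a maximal subfield finite over its centre is itself finite over its centre [La, §15]. So $\operatorname{End}_L(N)$ is finite-dimensional over $k((\pi))$.

The image of $Z$ in $K$ is a finite-dimensional domain over $k((\pi))$, hence a field. By (F2), $\operatorname{ann}_LN$ is maximal. $\square$

### Proof of Theorem C(2)

Here $S_+=0$. Normalize along the isotropic subgroup $G=S\oplus\mathbb Z(1,\dots,1)$. Let $Q$ be a prime of $Z=k[S]$.

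The ring $k[[u]]$ contains infinitely many elements algebraically independent over $k$. For the prime field $k_0$ this follows from uncountability. In general it follows from the linear disjointness of $k$ and $k_0((u))$ over $k_0$.

By Noether normalization, $Z/Q$ therefore embeds as a $k$-algebra in the integral closure $\Omega$ of $k[[u]]$ in an algebraic closure of $k((u))$. The group $\Omega^\times$ is divisible, so the resulting homomorphism $S\to\Omega^\times$ extends to $\mathbb Z^n$. Let $a_1,\dots,a_n$ be the images of the standard basis vectors.

Since $S_+=0$, Stiemke's theorem of the alternative gives a vector $\omega$ of positive integers orthogonal to $S$. The field $E=k((u))(a_1,\dots,a_n)$ is complete and discretely valued, with residue field finite over $k$. The substitution $y_i\mapsto a_iu^{\omega_i}$ defines a homomorphism $\alpha:\Lambda\to E$. By construction, $\alpha\iota|_Z$ has kernel $Q$.

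The ring $\alpha\iota(L(G))$ contains $k((\varpi))$, where $\varpi=\alpha(y_1\cdots y_n)$ has positive valuation. Since $E$ is finite over $k((\varpi))$, this ring is a field. So $\mathfrak n=\ker(\alpha\iota|_{L(G)})$ is a maximal ideal of the commutative ring $L(G)$, and $\mathfrak n\cap Z=Q$.

By (2.1), $\mathfrak nL\ne L$. Choose a maximal right ideal $I\supseteq\mathfrak nL$. Then $I\cap L(G)=\mathfrak n$, and therefore
$$\operatorname{ann}(L/I)\cap Z=I\cap Z=Q.$$
By (F2), $\operatorname{ann}(L/I)=LQ$. Every prime of $L$ has the form $LQ$, so every prime is primitive. $\square$

## 6. Localization at cliques

Let $\mathcal C(P)$ be the set of elements regular modulo $P$. A set $X$ of primes satisfies the *right intersection condition* if every right ideal that meets each $\mathcal C(P)$, for $P\in X$, also meets $\bigcap_{P\in X}\mathcal C(P)$.

We use Jategaonkar's criterion [J, Theorem 7.1.5]: in a noetherian ring, a link-closed set of pairwise incomparable primes that satisfies the right second layer condition and the right intersection condition is classically right localizable.

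The next proof adapts the Baire category approach of Sharp and Vámos to commutative prime avoidance [SV].

**Proposition 6.1.** Every countable set $X$ of primes of $R$ satisfies the right intersection condition.

*Proof.* Let $I$ be a right ideal meeting each $\mathcal C(P)$. If $J\in X$, then $I$ contains a unit and there is nothing to prove. Assume $J\notin X$.

By (F1), $I$ is a complete metric space. By Baire's theorem, it suffices to show that each $I\cap\mathcal C(P)$ is open and dense in $I$. Let bars denote images in $\bar R=R/P$. In this prime noetherian ring, an element with zero right annihilator is regular.

*Openness.* Let $c\in\bar R$ be regular. Artin–Rees for $c\bar R\subseteq\bar R$ gives an $a$ such that $cr\in\bar J^{m+a}$ implies $r\in\bar J^m$, for all $m$.

Suppose $h\in\bar J^{a+1}$ and $(c+h)r=0$. If $r\in\bar J^m$, then $cr=-hr\in\bar J^{m+a+1}$, so $r\in\bar J^{m+1}$. By induction and separatedness, $r=0$. Thus $c+h$ is regular.

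*Density.* Fix $f\in I$ and $m\geq1$. Both $\bar I$ and the nonzero ideal $\bar J^m$ contain regular elements, so $E=\bar I\bar J^m$ is an essential right ideal. We recall the standard argument that $\bar f+E$ contains a regular element.

Let $\mathcal Q$ be the Goldie quotient ring of $\bar R$. Choose $b\in\bar f+E$ whose right annihilator in $\mathcal Q$ has least length. Suppose $bv=0$ with $0\ne v\in\bar R$. Then $b\mathcal Q\ne\mathcal Q$, so there is a nonzero $u\in E$ with $u\mathcal Q\cap b\mathcal Q=0$. By primeness, $urv\ne0$ for some $r\in\bar R$. Now
$$\operatorname{r.ann}_{\mathcal Q}(b+ur)=\operatorname{r.ann}_{\mathcal Q}(b)\cap\operatorname{r.ann}_{\mathcal Q}(ur)$$
is strictly smaller, a contradiction. So $b$ is regular, and $f+IJ^m$ meets $\mathcal C(P)$. $\square$

**Proof of Theorem D.** By (F3), a clique lies in one orbit under conjugation by Laurent monomials, so it is countable. Its members are incomparable, because $P\subsetneq\tau(P)$ for an automorphism $\tau$ would give an infinite ascending chain. Now apply (F3), Proposition 6.1 and Jategaonkar's criterion. The left-hand statement follows by symmetry. $\square$

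## 7. The topology of the spectrum

The criterion in E(1) is modelled on the gluing of strata proposed for quantum algebras by Brown and Goodearl [BG].

**Proof of Theorem E(1).** The condition $w\subseteq w'$ is clearly necessary. Passing to $R_w$, assume $w=\emptyset$. Then
$$P=R\cap LQ,\qquad P'=R\cap\rho^{-1}(L_{w'}Q').$$

Suppose $P\subseteq P'$ and $z\in Q\cap R_{\emptyset,w'}$. There is a monomial $x^s$ in the variables outside $w'$ with $x^sz\in P$. Hence $\rho(z)\in L_{w'}Q'\cap Z_{w'}=Q'$.

Conversely, assume $\rho(Q\cap R_{\emptyset,w'})\subseteq Q'$, and let $f\in P$. Since the elements of $Q$ are supported in $S$, we have $f_\gamma\in P$ for all $\gamma\in\mathbb Z^n/S$.

If $\rho(f_\gamma)=0$, then $f_\gamma\in P'$. Otherwise $\gamma$ contains a vector $s$ vanishing on $w'$. Then $x^{-s}f_\gamma\in Q\cap R_{\emptyset,w'}$, and again $f_\gamma\in P'$. Since $P'$ is closed, $f=\sum_\gamma f_\gamma\in P'$. $\square$

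**Proof of Theorem E(2).** We use the cocycle twist with which Goodearl and Letzter [GL] proved the polynomial analogue.

The group $\langle q_{ij}\rangle$ is the product of a free abelian group and a finite group of odd order. So it has a homomorphism to $k^\times$ sending each element to one of its square roots. Composing this with $\sigma$ gives an alternating bicharacter $c$ such that $c^2=\sigma$, and $c(s,t)=1$ whenever $\sigma(s,t)=1$.

Identify $R$ and $L$ with the vector spaces $C$ and $\Lambda$, equipped with the product $y^s*y^t=c(s,t)y^{s+t}$. The twisted and commutative products agree when one factor lies in $Z$. The same statements hold for every $R_w$.

For $\mathfrak p\in\operatorname{Spec}C$, let $\Phi(\mathfrak p)$ be the largest ideal of $R$ contained in $\mathfrak p$. Suppose first that $\mathfrak p$ contains no $y_i$, and put $Q=\mathfrak p\Lambda\cap Z$. We claim that
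$$\Phi(\mathfrak p)=R\cap LQ=C\cap\Lambda Q.\tag{7.1}$$
The right side is contained in $\mathfrak p$. Conversely, let $I\subseteq\mathfrak p$ be an ideal of $R$. Since $R$ is noetherian, $LI$ is an ideal of $L$. Each $z\in LI\cap Z$ has a monomial multiple in $I\subseteq\mathfrak p$, so $z\in Q$. By (F2), $LI\subseteq LQ$, which proves (7.1).

Every prime of $Z$ is contracted from $\Lambda$. Applying (7.1) to each $R_w$ therefore shows that $\Phi$ maps $\operatorname{Spec}C$ onto $\operatorname{Spec}R$. It is continuous, because an ideal of $R$ lies in $\Phi(\mathfrak p)$ exactly when it lies in $\mathfrak p$.

Now let $Y\subseteq\operatorname{Spec}R$ have closed preimage, and let $\mathfrak p_1,\dots,\mathfrak p_r$ be the minimal members of that preimage. Every member of $Y$ contains some $\Phi(\mathfrak p_j)\in Y$. To prove that $Y$ is closed, it thus suffices to show that $P\in Y$ and $P\subseteq P'$ imply $P'\in Y$.

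Passing to a suitable $R_w$, assume $P=C\cap\Lambda Q$ with $Q\in\operatorname{Spec}Z$. This is also an ideal of $C$. Write $P'=\Phi(\mathfrak p')$, and choose a prime $\mathfrak q\subseteq\mathfrak p'$ of $C$ minimal over $P$.

Let $f\in C\setminus P$ be supported in one coset of $S$, so that $f=y^sz$ with $z\in Z\setminus Q$. Suppose $fg\in P$ in $C$. Each component $g_\gamma=y^tz'$, with $z'\in Z$, then satisfies $zz'\in Q$. Hence every $g_\gamma$ lies in $P$, and so $g\in P$. Thus $f$ is a nonzerodivisor modulo $P$, and $f\notin\mathfrak q$.

It follows that $\mathfrak q$ contains no $y_i$ and that $\mathfrak q\Lambda\cap Z=Q$. By (7.1), $\Phi(\mathfrak q)=P$. The closed set $\Phi^{-1}(Y)$ therefore contains $\mathfrak q$, and hence $\mathfrak p'$. So $P'\in Y$. $\square$
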